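\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oS}{\overline{\Sigma}}

\title{Sharp Stability Bounds for Outlier Robust Mean Estimation\\ via Online Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient algorithms for outlier robust mean estimation need the inliers to contain a large stable subset. Diakonikolas, Kane and Pensia showed that a sample with finite covariance contains one, and later work removed a logarithmic factor from their bound. We determine the optimal stability parameter, up to universal constants, as a function of the sample size, the dimension, the contamination level, the failure probability $\tau$, and the number of points that may be deleted. If at least $\log(1/\tau)$ deletions are allowed, our bound is explicit and each of its four leading constants is best possible. We also find the asymptotically exact tradeoff between the number of deletions and the spectral norm of the remaining second moment matrix. These upper bounds follow from one supermartingale, attached to a rule that keeps or deletes each point as it arrives. They do not need independence, and hold for martingale differences with bounded conditional covariance.
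\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

We want to estimate the mean $\mu$ of a distribution on $\R^d$ from $n$ samples, knowing only that its covariance $\Sigma$ is finite. In the \emph{strong contamination model}, an adversary sees the samples and overwrites any $\eps n$ of them, and the result is called \emph{$\eps$-corrupted}. With failure probability $\tau$, the optimal error is of order
\begin{equation}\label{eq:rate}
\sqrt{\tr(\Sigma)/n}+\sqrt{\|\Sigma\|\log(1/\tau)/n}+\sqrt{\|\Sigma\|\eps}\;;
\end{equation}
see~\cite{LM19,LM21}. Polynomial-time algorithms for this problem go back to~\cite{DKKLMS16,LRV16}. Most of them are analyzed through a deterministic property of the inliers called \emph{stability}, and their error is proportional to its parameter $\delta$.

A heavy-tailed sample need not be stable, but it becomes stable once some points are deleted. Let $r=\tr(\Sigma)/\|\Sigma\|$. The main theorem of Diakonikolas, Kane and Pensia~\cite[Theorem 1.4]{DKP20} states that $\Theta(\eps n+\log(1/\tau))$ deletions suffice for
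\[
\delta=O\big(\sqrt{r\log r/n}+\sqrt{\log(1/\tau)/n}+\sqrt{\eps}\big).
\]
They asked whether the factor $\log r$ is needed. It is not. Cherapanamjeri and Lee~\cite{CL24} removed it from the analysis of a stability-based estimator, and Oliveira, Rico and Thompson~\cite{ORT26} proved stability at the optimal rate under any number $q\ge2$ of moments.

These results are stated for i.i.d.\ data and up to constant factors, and they tie the number of deletions to $\eps n+\log(1/\tau)$. That number matters in its own right, since an algorithm has to treat each deleted inlier as one more outlier. This leads to the following question:
\begin{center}
\emph{Exactly how stable can a heavy-tailed sample be made\\ with a given number of deletions?}
\end{center}

\subsection{Our Contributions}

We answer the question up to universal constants for all budgets up to $n/4$, and with the exact constant in several regimes.
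\begin{itemize}[leftmargin=*]
\item We prove an explicit stability bound for budgets of at least $\log(1/\tau)$ (Theorem~\ref{thm:main}), and a bound of a different form for smaller budgets (Theorem~\ref{thm:few}). Neither assumes independence.
\item We bound the second moment matrix after any number of deletions (Theorem~\ref{thm:second}).
\item We prove matching lower bounds for all three results (Theorem~\ref{thm:lower}).
\item For i.i.d.\ data with lighter tails, we give a bound whose dependence on $\eps$ is optimal for each individual isotropic distribution (Theorem~\ref{thm:light}).
\end{itemize}

\paragraph{Basic Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms and $\preceq$ for the positive semidefinite order. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ are universal. Throughout, $\Sigma\neq0$, $\tau\in(0,1)$, and
\[
t=\log(1/\tau),\qquad r=\tr(\Sigma)/\|\Sigma\|.
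\]
The \emph{budget} $m$ is a positive integer, and we always delete \emph{fewer than} $m$ points. Thus $m=1$ means that nothing is deleted. For a multiset $S$, let $\mu_S$ be its mean and let $\oS_S=|S|^{-1}\sum_{x\in S}(x-\mu)(x-\mu)^T$.

We call $x_1,\dots,x_n$ a \emph{$(\mu,\Sigma)$-sequence} if it is adapted to a filtration $(\cF_i)$ and, almost surely,
\[
\E[x_i\mid\cF_{i-1}]=\mu,\qquad \E[(x_i-\mu)(x_i-\mu)^T\mid\cF_{i-1}]\preceq\Sigma .
\]
An i.i.d.\ sample with mean $\mu$ and covariance $\Sigma$ is a special case.

\paragraph{Stability Condition and Robust Mean Estimation.}
We use the same definition as~\cite{DKP20}.

\begin{definition}\label{def:stable}
Let $0<\eps<1/2$ and $\delta\ge\eps$. A multiset $S$ is \emph{$(\eps,\delta)$-stable} with respect to $\mu$ and $\sigma^2$ if all its subsets $S'$ of size at least $(1-\eps)|S|$ satisfy $\|\mu_{S'}-\mu\|\le\sigma\delta$ and $\|\oS_{S'}-\sigma^2I\|\le\sigma^2\delta^2/\eps$.
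\end{definition}

\begin{fact}[{\cite{DK19}; see \cite[Theorem 1.3]{DKP20}}]\label{fact:alg}
There are a constant $C$ and a polynomial-time algorithm with the following guarantee. Suppose that $S$ has a subset of size at least $(1-\eps)|S|$ that is $(C\eps,\delta)$-stable with respect to $\mu$ and $\sigma^2$. Given $\eps$ and an $\eps$-corruption of $S$, the algorithm returns a point within distance $O(\sigma\delta)$ of $\mu$.
\end{fact}

Iterative filtering~\cite{DKK17,DK19} is one such algorithm. We call any of them \emph{stability-based}.

\paragraph{Our Results.}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a $(\mu,\Sigma)$-sequence of length $n$, let $t\le m<n$, and let $0<\eps<1/2$. With probability at least $1-\tau$, some $S'\subseteq S$ with $|S'|>n-m$ is $(\eps,\delta)$-stable with respect to $\mu$ and $\|\Sigma\|$, where
\[
\delta=\frac{\exp\big(\frac32\sqrt{t/m}\big)}{(1-m/n)\sqrt{1-\eps}}
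\left(\sqrt{\frac rn}+\sqrt{\frac{2t}n}+\sqrt{\eps+\frac{\eps r}{m}}\,\right).
\]
If $\delta$ is multiplied by $\sqrt2$, a single set $S'$ serves for all $\eps\in(0,1/2)$ simultaneously.
\end{theorem}

The choice $m\asymp\eps n+t$ gives the theorem of~\cite{DKP20} without the logarithm. When $t\ll m\ll n$, the prefactor tends to $1/\sqrt{1-\eps}$. Below the threshold $m=t$, the stability parameter grows exponentially in $t/m$.

\begin{theorem}\label{thm:few}
Let $S$ be a $(\mu,\Sigma)$-sequence of length $n$, let $m\le\min\{t,n/2\}$, and put $k=\lceil m^2/t\rceil$. With probability at least $1-\tau$, some $S'\subseteq S$ with $|S'|>n-m$ is $(\eps,\delta)$-stable with respect to $\mu$ and $\|\Sigma\|$ for all $\eps\in(0,1/2)$, where
\[
\delta^2=O\Big(e^{t/m}\cdot\frac{k+r}{m}\cdot\Big(\frac kn+\eps\Big)\Big).
\]
\end{theorem}

For the second moment matrix alone, one formula covers every budget. Define
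\[
\Lambda(r,m,t)=\inf_{\kappa>t/m}\ \frac{e^\kappa-1}{\kappa}\Big(1+\frac{r}{m-t/\kappa}\Big).
\]

\begin{theorem}\label{thm:second}
Let $S$ be a $(\mu,\Sigma)$-sequence of length $n$, let $m\ge1$, and let $\kappa>t/m$. With probability at least $1-\tau$, some $S'\subseteq S$ with $|S'|>n-m$ satisfies
\[
\frac1n\sum_{x\in S'}(x-\mu)(x-\mu)^T\preceq\frac{e^\kappa-1}{\kappa}\Big(\Sigma+\frac{\tr(\Sigma)}{m-t/\kappa}\,I\Big).
\]
For the best $\kappa$, the right side has norm $\Lambda(r,m,t)\|\Sigma\|$.
\end{theorem}

As $t/m\to0$, the factor $\Lambda$ is asymptotic to $1+r/m$. For $m\gg r+t$ it equals $1+(1+o(1))(\sqrt r+\sqrt{t/2})^2/m$. The choice $\kappa=1+t/m$ gives, for all parameters,
\begin{equation}\label{eq:Lambda}
\Lambda(r,m,t)\le e^{1+t/m}\Big(\frac{m}{m+t}+\frac rm\Big).
\end{equation}

These bounds are optimal already for i.i.d.\ isotropic data, for which $r=d$. Let $\delta^*=\delta^*(n,d,m,\eps,\tau)$ be the infimum of all $\delta$ with the following property. For every distribution on $\R^d$ with mean $0$ and covariance $I$, with probability at least $1-\tau$, an i.i.d.\ sample of size $n$ has a subset of more than $n-m$ points that is $(\eps,\delta)$-stable with respect to $0$ and $1$.

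\begin{theorem}\label{thm:lower}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $1\le t\le n$, $1\le m\le n/4$, $0<\eps<1/2$ and $k=\lceil m^2/t\rceil$,
\[
(\delta^*)^2\asymp
\begin{cases}
(d+t)/n+\eps+\eps d/m,& m\ge t,\\[2pt]
e^{t/m}(k+d)(k/n+\eps)/m,& m\le t.
\end{cases}
\]
\item For each of the four terms $\sqrt{d/n}$, $\sqrt{2t/n}$, $\sqrt{\eps/(1-\eps)}$ and $\sqrt{\eps d/m}$, there is a sequence of parameters along which both $\delta^*$ and the bound of Theorem~\ref{thm:main} are asymptotic to that term.
\item Fix $\eps\in(0,1/2)$, $\bar m>0$ and $\bar t\ge0$, and put $m=\lceil\bar md\rceil$ and $t=1+\bar td$. Let $n\to\infty$ and then $d\to\infty$. Then the factor $\Lambda$ in Theorem~\ref{thm:second} cannot be multiplied by any constant less than $1$, and
\[
(\delta^*)^2\longrightarrow\frac{\eps}{1-\eps}\max\big\{1,\ \Lambda(1,\bar m,\bar t)-1+\eps\big\}.
\]
\end{enumerate}
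\end{theorem}

The second expression in (a) is at least $e^{t/m}(m/t)^3((d+t)/n+\eps)$, and it is also at least $\eps d/m$. So, in the range of (a), stability at the rate~\eqref{eq:rate} is attainable if and only if
\[
m=\Omega\big(\log(1/\tau)+\min\{d,\eps n\}\big).
\]

Combining Theorem~\ref{thm:main} with Fact~\ref{fact:alg} extends the subgaussian guarantee to dependent data.

\begin{proposition}\label{prop:est}
Let $T$ be an $\eps$-corruption of a $(\mu,\Sigma)$-sequence of length $n$, and suppose that $\eps'=\eps+(t+1)/n$ is below a small universal constant. With probability at least $1-\tau$, every stability-based algorithm run on $T$ and $\eps'$ has error at most a constant times~\eqref{eq:rate}.
\end{proposition}

Finally, lighter tails improve the dependence on $\eps$. For a random vector $X$ with mean $\mu$, let
\[
\omega(\eps)=\sup\big\{\E[h\,(v^T(X-\mu))^2]:\ \|v\|=1,\ h\text{ a random variable in }[0,1],\ \E h\le\eps\big\}.
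\]
This is the largest variance that an $\eps$-fraction of the distribution carries in one direction.

\begin{theorem}\label{thm:light}
Let $S$ consist of $n$ i.i.d.\ copies of $X$, whose covariance satisfies $\|\Sigma\|=1$. Let $0<\eps<1/2$ and $t\le m\le\eps n$. With probability at least $1-2\tau$, there is $S'\subseteq S$ with $|S'|>n-m$ such that every $S''\subseteq S'$ of size at least $(1-\eps)|S'|$ satisfies $\|\mu_{S''}-\mu\|\le\delta$ and $\|\oS_{S''}-\Sigma\|\le\delta^2/\eps$, where
\[
\delta=O\big(\sqrt{\eps\,\omega(\eps)}+\sqrt{\eps(r+t)/m}\big).
\]
In particular, if $\Sigma=I$, then $S'$ is $(\eps,\delta)$-stable.
\end{theorem}

If all one-dimensional projections of $X-\mu$ have $L^q$ norm at most $\sigma_q$, H\"older's inequality gives $\sqrt{\eps\,\omega(\eps)}\le\sigma_q\eps^{1-1/q}$. Taking $m\asymp\eps n$ therefore recovers the rate of~\cite{ORT26} for all $q\ge2$. The first term of $\delta$ is necessary for every isotropic distribution (Section~\ref{sec:instance}).

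\subsection{Related Work}

The closest results are those of~\cite{DKP20,CL24,ORT26}; see also~\cite{HLZ20}. In particular, \cite{ORT26} treats fractional weights that trim about $(1+\eta)\eps n+\log(1/\tau)$ points, with constants depending on $\eta$. We claim no priority for removing the logarithm. Indeed, for i.i.d.\ data and $t\le m\le\eps n$, the \emph{order} of the bound in Theorem~\ref{thm:main} follows from a log-free stability theorem at level $m/n$ and the Cauchy--Schwarz inequality. What is new here, to our knowledge, is the sharp constants, the function $\Lambda$, the range $m<t$, the matching lower bounds in $m$, the distribution-specific bound, and the removal of independence.

Those works use minimax duality and empirical processes. We use instead the barrier method of Batson, Spielman and Srivastava~\cite{BSS12}, which was applied to random vectors in~\cite{SV13} and to online row sampling in~\cite{CMP16}. The idea of discarding heavy-tailed samples by means of a barrier is due to Charikar, Steinhardt and Valiant~\cite[Proposition 1.1]{CSV17}. They show that, for $n\ge d$ and $\Sigma\preceq I$, half of the sample has a second moment matrix of norm at most $24$. Our potential differs from the usual one in two ways: it is weighted by the variance still to come, and it contains a term for the mean.

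Deleting a few terms to improve an upper tail is also the theme of~\cite{JR04}, and of~\cite{RV18} for matrices with i.i.d.\ entries. The constant in $\sqrt{2t/n}$ is the one known from univariate mean estimation~\cite{Cat12,LV21}. Truncation-based estimators for uncorrupted martingale data are studied in~\cite{WCMR24}.

\subsection{Organization}
Section~\ref{sec:cov} analyzes the deletion rule and proves Theorems~\ref{thm:main} and~\ref{thm:second}. Section~\ref{sec:few} treats small budgets, Section~\ref{sec:light} treats lighter tails, and Section~\ref{sec:lower} contains the lower bounds. Two standard concentration arguments are given in the appendix.

\section{Stability Under Finite Covariance}\label{sec:cov}

\paragraph{Problem Setting}
After translating and scaling, we may assume that $\mu=0$ and $\|\Sigma\|=1$, so that $\tr(\Sigma)=r$. We keep this normalization from now on. We identify subsets of the sample with index sets $A\subseteq[n]=\{1,\dots,n\}$ and write
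\[
u_A=\sum_{i\in A}x_i,\qquad V_A=\sum_{i\in A}x_ix_i^T .
\]
By Cauchy--Schwarz, $u_Au_A^T\preceq|A|V_A$.

The plan is to keep $V_A$ below a barrier matrix and to measure $u_A$ against the gap between the two. This one quantity will control the means of all large subsets of $A$.

\subsection{The Deletion Rule}

Let $\phi(y)=(e^y-1-y)/y^2=\int_0^1(1-s)e^{sy}\,ds$, which is increasing on $\R$. Given $\alpha\ge0$ and $\kappa>0$, put
\begin{equation}\label{eq:rho}
\lambda=\alpha+\kappa,\qquad \rho=1+(\sqrt\lambda+\sqrt\alpha)^2\phi(\kappa),\qquad \rho_0=\min\{\rho,e^\kappa\}.
\end{equation}
If $\alpha=0$, then $\rho=\rho_0=(e^\kappa-1)/\kappa$. In general, $(\sqrt\lambda+\sqrt\alpha)^2\le4\alpha+2\kappa$. Comparing power series gives $2\phi(\kappa)\le e^\kappa$ and $1+2\kappa\phi(\kappa)\le e^\kappa$. Hence
\begin{equation}\label{eq:rhobound}
\rho\le e^\kappa(1+2\alpha).
\end{equation}

\begin{theorem}\label{thm:mgf}
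Let $x_1,\dots,x_n$ be a $(0,\Sigma)$-sequence, let $B\succ0$, and put $K=n(\rho\Sigma+\rho_0B)$. There is a random set $A\subseteq[n]$, with the event $i\in A$ determined by $x_1,\dots,x_i$, such that $V_A\prec K$ always, and
\[
\E\exp\Big(\alpha\,u_A^T(K-V_A)^{-1}u_A+\kappa\,(n-|A|)\Big)\le\exp\big(\lambda\tr(\Sigma B^{-1})\big).
\]
\end{theorem}

By Markov's inequality, with probability at least $1-\tau$ this set satisfies
\begin{equation}\label{eq:tail}
\alpha\,u_A^T(K-V_A)^{-1}u_A+\kappa\,(n-|A|)<\lambda\tr(\Sigma B^{-1})+t .
\end{equation}
The proof of Theorem~\ref{thm:mgf} needs one scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $p\in\R$, $z\ge0$ and $h=2\alpha p+\alpha p^2+z$. Then $e^{\min\{h,\kappa\}}\le1+2\alpha p+\rho\alpha p^2+\rho_0z$.
\end{lemma}
\begin{proof}
Put $w=\sqrt{\alpha p^2+z}$ and $y=\min\{h,\kappa\}$. The vector $(\sqrt\alpha(1+p),\sqrt z)$ has length $\sqrt{\alpha+h}$ and lies at distance $w$ from $(\sqrt\alpha,0)$. Therefore $|\sqrt{\alpha+h}-\sqrt\alpha|\le w$. Since $\kappa>0$, this remains true with $y$ in place of $h$. It follows that
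\[
|y|\le(\sqrt{\alpha+y}+\sqrt\alpha)\,w\le(\sqrt\lambda+\sqrt\alpha)\,w,
\]
and so
\[
e^y=1+y+y^2\phi(y)\le1+h+(\rho-1)w^2=1+2\alpha p+\rho\alpha p^2+\rho z .
\]
This is the claim with coefficient $\rho$ on $z$. To obtain the coefficient $e^\kappa$, apply the last display with $z=0$ and use that $h\mapsto e^{\min\{h,\kappa\}}$ is $e^\kappa$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
We scan the points in order. Let $A_i$ be the set kept among the first $i$ points, and put
\[
u_i=u_{A_i},\qquad G_i=n\rho_0B+i\rho\Sigma-V_{A_i},\qquad W_i=(n-i)\rho_0\Sigma .
\]
The rule will maintain $G_i\succ0$. Our potential is
\[
\Phi_i=\alpha\,u_i^TG_i^{-1}u_i+\kappa\,(i-|A_i|)+\lambda\tr(W_iG_i^{-1}).
\]
We have $\Phi_0=\lambda\tr(\Sigma B^{-1})$, and $\Phi_n$ is the exponent in the theorem for $A=A_n$. It suffices to show that $e^{\Phi_i}$ is a supermartingale.

Fix $i$, and let $\E'$ denote expectation given $\cF_{i-1}$. Abbreviate $x=x_i$, $u=u_{i-1}$, $G=G_{i-1}$, $W=W_i$, and let $H=G+\rho\Sigma$. Define
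\[
p=u^TH^{-1}x,\qquad q=x^TH^{-1}x,\qquad a=x^TH^{-1}WH^{-1}x,\qquad z=\lambda(a+q),
\]
and let $h=2\alpha p+\alpha p^2+z$. The rule is: \emph{keep $x$ if and only if $h<\kappa$.}

\paragraph{Moving the barrier.}
Consider the $\cF_{i-1}$-measurable quantity
\[
\Phi'=\alpha\,u^TH^{-1}u+\kappa\,(i-1-|A_{i-1}|)+\lambda\tr(WH^{-1}).
\]
The identity
\[
G^{-1}-H^{-1}-H^{-1}(H-G)H^{-1}=(G^{-1}-H^{-1})\,G\,(G^{-1}-H^{-1})
\]
shows that $G^{-1}-H^{-1}\succeq\rho H^{-1}\Sigma H^{-1}$. Also $W_{i-1}=W+\rho_0\Sigma$ and $G^{-1}\succeq H^{-1}$. Using $\E'xx^T\preceq\Sigma$ and $\rho\ge\rho_0$, we get
\begin{align}
\Phi_{i-1}-\Phi'&\ge\rho\alpha\,u^TH^{-1}\Sigma H^{-1}u+\rho\lambda\tr(WH^{-1}\Sigma H^{-1})+\rho_0\lambda\tr(\Sigma H^{-1})\nonumber\\
&\ge\E'[\rho\alpha p^2+\rho_0z].\label{eq:drift}
\end{align}

\paragraph{Processing the point.}
If $x$ is deleted, then $G_i=H\succ0$ and $\Phi_i-\Phi'=\kappa\le h$.

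If $x$ is kept, the condition $h<\kappa$ reads $\alpha(1+p)^2+\lambda a<\lambda(1-q)$. Thus $q<1$ and $G_i=H-xx^T\succ0$. The Sherman--Morrison formula gives
\[
(u+x)^TG_i^{-1}(u+x)=u^TH^{-1}u+\frac{(1+p)^2}{1-q}-1,\qquad
\tr(WG_i^{-1})=\tr(WH^{-1})+\frac a{1-q}.
\]
Hence $\Phi_i-\Phi'=Y-\alpha$, where $Y=(\alpha(1+p)^2+\lambda a)/(1-q)<\lambda$. Moreover,
\[
Y=\alpha(1+p)^2+\lambda a+qY\le\alpha(1+p)^2+z=\alpha+h .
\]
In both cases, therefore, $\Phi_i-\Phi'\le\min\{h,\kappa\}$.

\medskip
Since $\E'p=0$, Lemma~\ref{lem:scalar} and~\eqref{eq:drift} yield
\[
\E'e^{\Phi_i-\Phi'}\le1+\E'[\rho\alpha p^2+\rho_0z]\le e^{\Phi_{i-1}-\Phi'} .
\]
This is the supermartingale property.
\end{proof}

\subsection{Controlling the Variance}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Apply Theorem~\ref{thm:mgf} with $\alpha=0$ and $B=\frac{r}{m-t/\kappa}I$. The right side of~\eqref{eq:tail} equals $\kappa m$, so fewer than $m$ points are deleted. The relation $V_A\prec K$ is the claimed inequality. For $t>0$ the infimum defining $\Lambda$ is attained, because the function tends to infinity at both ends of its range.
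\end{proof}

\subsection{Controlling the Mean}

The first term in~\eqref{eq:tail} behaves well under further deletions.

\begin{claim}\label{cl:subsets}
Suppose that $V_A\prec K$ and $u_A^T(K-V_A)^{-1}u_A\le\psi$ for some $\psi>0$. Then every $A'\subseteq A$ satisfies
\[
V_{A'}+\frac{u_{A'}u_{A'}^T}{\psi+|A\setminus A'|}\preceq K .
\]
\end{claim}
\begin{proof}
Let $G=K-V_A$ and $v\in\R^d$. Then
\[
|v^Tu_{A'}|\le\sqrt\psi\,\sqrt{v^TGv}+\sum_{i\in A\setminus A'}|v^Tx_i| .
\]
By Cauchy--Schwarz, the square of the right side is at most $(\psi+|A\setminus A'|)\,v^T(G+V_{A\setminus A'})v$. Finally, $G+V_{A\setminus A'}=K-V_{A'}$.
\end{proof}

We now choose the parameters. Let $R=(\sqrt r+\sqrt{2t})^2$.

\begin{lemma}\label{lem:two}
Let $m\ge t$, $\psi>0$, and $\theta=e^{3\sqrt{t/m}}(1+r/m+R/\psi)$. With probability at least $1-\tau$, there is $A$ with $|A|>n-m$ such that every $A'\subseteq A$ satisfies
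\[
V_{A'}+\frac{u_{A'}u_{A'}^T}{\psi+|A\setminus A'|}\preceq n\theta I .
\]
\end{lemma}
\begin{proof}
Put $\eta=\sqrt{t/m}\le1$, $s=\sqrt{t\min\{r/2,m\}}$ and $L=t+s$. Apply Theorem~\ref{thm:mgf} with
\[
\alpha=L/\psi,\qquad\kappa=L/m,\qquad B=bI,\qquad b=\lambda r/s .
\]
The right side of~\eqref{eq:tail} equals $L$. So, with probability at least $1-\tau$, we have $|A|>n-m$ and the hypothesis of Claim~\ref{cl:subsets} holds. It remains to check that $\|K\|\le n\theta$.

By~\eqref{eq:rhobound}, $\|K\|\le ne^\kappa(1+2\alpha+b)$, and $\kappa\le\eta^2+\eta\le2\eta$. Next,
\[
2\alpha+b=\frac{2t+2s+r+rt/s}{\psi}+\frac{r+rt/s}{m},\qquad \frac{rt}{s}=\max\{\sqrt{2rt},\ \eta r\}.
\]
Since $2s\le\sqrt{2rt}$, the first numerator is at most $R+\eta r\le(1+\eta)R$. Also,
\[
\frac{rt}{sm}=\eta\max\{\sqrt{2r/m},\ r/m\}\le\eta(1+r/m).
\]
Thus $1+2\alpha+b\le(1+\eta)(1+r/m+R/\psi)$, and $e^{2\eta}(1+\eta)\le e^{3\eta}$.
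\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $A$ be given by Lemma~\ref{lem:two}, for a value of $\psi$ chosen below. Let $A'\subseteq A$ have size at least $(1-\eps)|A|$, and put $j=|A\setminus A'|\le\eps n$. Since $V_{A'}\succeq u_{A'}u_{A'}^T/|A'|$, the lemma gives
\[
\|u_{A'}\|^2\Big(\frac1{|A'|}+\frac1{\psi+j}\Big)\le n\theta .
\]
Using $|A'|+j=|A|$, we obtain
\[
\|\mu_{A'}\|^2\le\frac{n\theta(\psi+j)}{|A'|\,(|A|+\psi)}\le\frac{\theta\,(\psi/n+\eps)}{(1-\eps)(1-m/n)^2}=:\delta_\psi^2 .
\]
Since $\oS_{A'}\succeq0$ and $\theta\ge1$, we also have
\[
\|\oS_{A'}-I\|\le\max\{1,\|\oS_{A'}\|\}\le\frac{\theta}{(1-\eps)(1-m/n)}\le\frac{\delta_\psi^2}{\eps}.
\]
So $A$ is $(\eps,\delta_\psi)$-stable for every $\eps\in(0,1/2)$.

Write $c=1+r/m$. The choice $\psi=\sqrt{R\eps n/c}$ gives
\[
(c+R/\psi)(\psi+\eps n)=(\sqrt R+\sqrt{c\eps n})^2,
\]
that is, $\delta_\psi=\delta$. The choice $\psi=R/c$ does not depend on $\eps$. It makes the same product equal to $2(R+c\eps n)$, so that $\delta_\psi\le\sqrt2\,\delta$. \qed

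\begin{proof}[Proof of Proposition~\ref{prop:est}]
Let $m=\lfloor\eps'n\rfloor$, which is at least $\max\{t,\eps'n/2\}$. Theorem~\ref{thm:main} at level $C\eps'$ gives $\delta=O(\sqrt{r/n}+\sqrt{\eps'})$. Now apply Fact~\ref{fact:alg} with $\eps'$ in place of $\eps$.
\end{proof}

\section{Stability with Fewer than $\log(1/\tau)$ Deletions}\label{sec:few}

In this section we prove Theorem~\ref{thm:few}. We start from a set obtained with a budget of about $t$, whose mean is controlled by Lemma~\ref{lem:two}. We then restore the deleted points in batches of size $k$, using Theorem~\ref{thm:second} to select each batch.

Put $\gamma=t/m\ge1$ and $\Gamma=e^\gamma(k+r)/m$. Since $k=\lceil m/\gamma\rceil$, we have
\begin{equation}\label{eq:kfacts}
m/\gamma\le k\le m,\qquad t\le\gamma^2k,\qquad \Gamma\ge\frac{e^\gamma}{\gamma}\Big(1+\frac rt\Big)\ge1 .
\end{equation}

\begin{lemma}\label{lem:few}
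With probability at least $1-\tau$, there is $A$ with $|A|>n-m$, $\|V_A\|=O(n\Gamma)$ and $\|u_A\|^2=O(nk\Gamma)$.
\end{lemma}
\begin{proof}
Let $m_j=m+jk$ and $J=\lceil(t+1)/k\rceil$. Then $J\le4\gamma^2$ and $t+1\le m_J\le4t$.

Apply Lemma~\ref{lem:two} with budget $m_J$, with $\psi=m_J$, and with $t+1$ in place of $t$. Here $\theta=O(1+r/t)=O(\gamma e^{-\gamma}\Gamma)$. Except with probability $\tau/e$, we get a set $A_J$ with $|A_J|>n-m_J$ and
\[
\|V_{A_J}\|\le n\theta=O(n\Gamma),\qquad \|u_{A_J}\|^2\le4nt\theta=O(\gamma^3e^{-\gamma}nk\Gamma)=O(nk\Gamma).
\]

For $0\le j<J$, apply Theorem~\ref{thm:second} with budget $m_j$ and with $t_j=t+j+1$ in place of $t$. The total failure probability is at most $\tau/e+\tau/(e-1)<\tau$. We get sets $E_j$ with $|E_j|>n-m_j$ and $\|V_{E_j}\|\le n\Lambda(r,m_j,t_j)$. Since $m_j\ge j+1$, we have $t_j/m_j\le1+t/m_j$. Since $m_j\ge m(1+j/\gamma)$ and $j\le4\gamma^2$,
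\[
\frac t{m_j}\le\gamma-\frac{j\gamma}{\gamma+j}\le\gamma-\frac12\min\{j,\gamma\}\le\gamma-\frac{\sqrt j}4 .
\]
Finally, $m_j/t\le(1+j)k/m$. So~\eqref{eq:Lambda} gives
\[
\|V_{E_j}\|\le a_jn\Gamma,\qquad a_j=e^2(1+j)e^{-\sqrt j/4}.
\]

For $j=J-1,\dots,0$ in turn, form $A_j$ by adding to $A_{j+1}$ a set $F_j\subseteq E_j\setminus A_{j+1}$ of at most $k$ points, so that $|A_j|>n-m_j$. This is possible because $|A_{j+1}|>n-m_j-k$ and $|E_j|>n-m_j$. We have $\|V_{F_j}\|\le a_jn\Gamma$, and hence $\|u_{F_j}\|\le\sqrt{ka_jn\Gamma}$. Both $\sum_ja_j$ and $\sum_j\sqrt{a_j}$ converge, so $A=A_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $A$ be as in Lemma~\ref{lem:few}, and let $A'\subseteq A$ have size at least $(1-\eps)|A|\ge n/4$. Then
\[
\|u_{A'}\|\le\|u_A\|+\sqrt{\eps n\|V_A\|},
\]
so $\|\mu_{A'}\|^2=O(\Gamma(k/n+\eps))$. Also $\|\oS_{A'}-I\|\le\max\{1,4\|V_A\|/n\}=O(\Gamma)$.
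\end{proof}

\section{Stability Under Lighter Tails}\label{sec:light}

Claim~\ref{cl:subsets} bounds the sum of a second moment term and a mean term from above. A lower bound on the first term therefore improves the bound on the second. The lower bound we need comes from a standard truncation argument (compare~\cite{KM15,DKP20,ORT26}) and is proved in Appendix~\ref{app:tail}. Write $\omega=\omega(\eps)$. Taking $h\equiv\eps$ shows that $\omega\ge\eps$.

\begin{lemma}\label{lem:lowertail}
In the setting of Theorem~\ref{thm:light}, with probability at least $1-\tau$, every $A'\subseteq[n]$ with $|A'|\ge(1-2\eps)n$ satisfies $V_{A'}\succeq n(\Sigma-\Delta'I)$, where $\Delta'=O(\omega+(r+t)/(\eps n))$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:light}}

Apply Theorem~\ref{thm:mgf} with $\alpha=\kappa=2t/m\le2$ and $B=(4r/m)I$. The right side of~\eqref{eq:tail} equals $2t$. So, with probability at least $1-\tau$, we have $|A|>n-m$ and Claim~\ref{cl:subsets} applies with $\psi=m$. By~\eqref{eq:rho}, $\rho=1+O(t/m)$ and $\rho_0\le e^2$. Thus $K\preceq n(\Sigma+\Delta I)$ with $\Delta=O((r+t)/m)$.

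Let $A'\subseteq A$ have size at least $(1-\eps)|A|$. Then $|A'|\ge(1-\eps)^2n\ge\max\{1-2\eps,1/4\}\,n$, and $\psi+|A\setminus A'|\le2\eps n$. On the event of Lemma~\ref{lem:lowertail},
\[
n(\Sigma-\Delta'I)\preceq V_{A'}\preceq V_{A'}+\frac{u_{A'}u_{A'}^T}{2\eps n}\preceq n(\Sigma+\Delta I).
\]
Hence $\|\mu_{A'}\|^2\le32\eps(\Delta+\Delta')$ and $\|\oS_{A'}-\Sigma\|\le4(\Delta+\Delta')+8\eps$. Both bounds are of the claimed order, because $m\le\eps n$ and $\eps\le\omega$. \qed

\subsection{Optimality for Each Distribution}\label{sec:instance}

Fix any distribution with $\Sigma=I$, fix $\eps$, and let $n\to\infty$. We show that, almost surely, every $(\eps,\delta)$-stable subset $S'$ of size at least $(1-\eps)n$ has $\delta^2\ge\eps\omega/6-o(1)$.

Let $v$ be a direction attaining $\omega$. Remove from $S'$ the $\lfloor\eps n/2\rfloor$ points with the largest values of $(v^Tx)^2$, and call the remainder $S''$. The sum of $(v^Tx)^2$ over $S''$ is at most the sum over $S$ without its $\lfloor\eps n/2\rfloor$ largest terms. By the law of large numbers, this is at most $n(1-\omega/2+o(1))$. By stability, the sum over $S''$ is at least $n(1-2\eps-\delta^2/\eps)$. Since $\delta\ge\eps$, we conclude that $\omega/2\le3\delta^2/\eps+o(1)$.

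\section{Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. To bound $\delta^*$ from below, it is enough to give a distribution and an event of probability greater than $\tau$ on which no subset $S'$ of more than $n-m$ points is stable. Note that $\tau\le1/e$ throughout.

Let $P_p$ have independent coordinates $(\xi-p)/\sqrt{p(1-p)}$, where $\xi$ is Bernoulli with parameter $p$. It has mean $0$ and covariance $I$. An entry with $\xi=1$ is called a \emph{spike}. All other entries equal $-\sqrt{p/(1-p)}$.

\subsection{The Order of Magnitude}\label{sec:order}

The upper bounds in (a) are Theorems~\ref{thm:main} and~\ref{thm:few}. We first obtain three lower bounds from subsets that lack spikes.
\begin{itemize}[leftmargin=*]
\item Take $p=1/(4n)$. By Markov's inequality, with probability at least $1/2$, at least half of the coordinates have no spike in the whole sample. Thus $(\delta^*)^2\ge d/(8n)$.
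\item Take $p=t/(3n)$. The first coordinate has no spike with probability at least $e^{-2t/3}>\tau$. Thus $(\delta^*)^2\ge t/(3n)$.
\item Take $p=\eps/4$. With probability at least $1/2$, the first coordinate has at most $\eps n/2\le\eps|S'|$ spikes. Removing them from $S'$ shows that $(\delta^*)^2\ge\eps/4$.
\end{itemize}

The remaining terms come from spikes that survive the deletions. In the case $m\ge t$, redefine $k=1$. In both cases $k\le m$ and $k-1\le m^2/t$. Put
\[
\ell=m+k-1\le n/2,\qquad \nu=\ell\min\{1,e^{3-t/\ell}\}.
\]
Since $t/\ell\ge t/m-1$, we have
\begin{equation}\label{eq:nu}
\nu\le2e^4me^{-t/m}.
\end{equation}
A binomial variable $N$ with parameters $n$ and $\nu/n$ satisfies $\bP(N\ge\ell)>\tau$. Indeed, if $\nu=\ell$, then $\ell$ is its median~\cite{KB80}. Otherwise, $\bP(N=\ell)\ge(\nu/\ell)^\ell e^{-2\nu}\ge e^{\ell-t}$.

For $d'\in\{1,d\}$, call a point \emph{active} if it has a spike among its first $d'$ coordinates. Choose $p$ so that this happens with probability $\nu/n$. Then $p\le1/2$ and
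\begin{equation}\label{eq:p}
pd'\le-\log(1-\nu/n)\le2\nu/n .
\end{equation}
With probability greater than $\tau$, every $S'$ contains at least $k$ active points. Let $N_j$ be the number of spikes of $S'$ in coordinate $j$.

\paragraph{The variance.}
The $j$th diagonal entry of $\oS_{S'}$ is at least $N_j(1-p)/(np)$. For $d'=1$, the first of these is at least $k/(2\nu)$. For $d'=d$, one of them is at least $d/(4\nu)$. Hence $(\delta^*)^2\ge\eps(\max\{k,d\}/(4\nu)-1)$. Together with $(\delta^*)^2\ge\eps/4$, this gives
\[
(\delta^*)^2=\Omega(\eps(k+d)/\nu).
\]
By~\eqref{eq:nu}, this completes the case $m\ge t$.

\paragraph{The mean.}
Now let $m\le t$, so that $k\le t$. If $N_j\ge2np$, then the $j$th coordinate of $\mu_{S'}$ is at least $N_j/(2n\sqrt p)$.

Take $d'=1$, so that $np=\nu$. If $k\ge2\nu$, we get $(\delta^*)^2\ge k^2/(4n\nu)$. Otherwise $k^2/\nu\le2t$, and the same bound follows, up to a constant, from $(\delta^*)^2\ge t/(3n)$.

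Take $d'=d$. If $d\ge4\nu$, then $np\le1/2$ by~\eqref{eq:p}, and so
\[
(\delta^*)^2\ge\frac{k}{4n^2p}\ge\frac{kd}{8n\nu}.
\]
Otherwise $kd/\nu\le4t$, and we again use $(\delta^*)^2\ge t/(3n)$.

Altogether $(\delta^*)^2=\Omega((k+d)(k/n+\eps)/\nu)$, and~\eqref{eq:nu} proves (a).

\subsection{The Leading Constants}\label{sec:constants}

In each regime below, the bound of Theorem~\ref{thm:main} is asymptotic to the term in question. So only the lower bound needs proof.

\paragraph{The terms $\sqrt{d/n}$ and $\sqrt{2t/n}$.}
Use standard Gaussian data, put $\eps=1/n$, and let $n\to\infty$ first. With probability tending to $1$, deleting fewer than $m$ points changes the sum by $o(\sqrt n)$. So $\liminf\sqrt n\,\delta^*$ is at least the $(1-\tau)$-quantile of the norm of a standard Gaussian vector. For $t=1$ and $m=d\to\infty$, this quantile is $(1-o(1))\sqrt d$. For $d=1$, $m=\lceil t^2\rceil$ and $t\to\infty$, it is $(1-o(1))\sqrt{2t}$.

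\paragraph{The term $\sqrt{\eps/(1-\eps)}$.}
Fix $\eps$, $d$ and $t$, and take $m=\lceil\sqrt n\,\rceil$ with $n\to\infty$. Under $P_p$ with $p<\eps$, the first coordinate has at most $\eps(n-m)$ spikes with probability tending to $1$. Removing them gives $(\delta^*)^2\ge p/(1-p)$. Now let $p\uparrow\eps$. This lower bound holds for any $m=o(n)$.

\paragraph{The term $\sqrt{\eps d/m}$.}
Take $t=1$, $d=m^2$, $\eps=m^{-2}$, $n=m^4$ and $m\to\infty$. Use the construction of Section~\ref{sec:order} with $k=1$ and $d'=d$. Here $\nu=m$, and~\eqref{eq:p} gives $np\le(1+o(1))m/d$. So some diagonal entry of $\oS_{S'}$ is at least $(1-o(1))d/m$. This proves (b).

\subsection{The Exact Tradeoff}

Write $\Lambda=\Lambda(1,\bar m,\bar t)$. The hard instance for (c) is a sparse Gaussian. Deletions do not help against it, because of the following lemma, proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
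Fix $\ell,C>0$ and $\zeta\in(0,1)$, and let $k=\lceil\ell^2d\rceil\le N\le Cd$. With probability tending to $1$ as $d\to\infty$, every choice of $k$ rows of an $N\times d$ standard Gaussian matrix has spectral norm at least $(1-\zeta)(1+\ell)\sqrt d$.
\end{lemma}

\paragraph{Choice of parameters.}
We claim that there are $\ell,\bar\nu>0$ and $\kappa\ge0$ with
\begin{equation}\label{eq:saddle}
\bar\nu\Lambda=(1+\ell)^2,\qquad \bar\nu e^\kappa=\bar m+\ell^2,\qquad \bar\nu(\kappa e^\kappa-e^\kappa+1)=\bar t .
\end{equation}
If $\bar t=0$, then $\Lambda=1+1/\bar m$, and we take $\kappa=0$, $\ell=\bar m$ and $\bar\nu=\bar m+\bar m^2$.

If $\bar t>0$, let $\kappa$ be a minimizer in the definition of $\Lambda$. Put
\[
\ell=\bar m-\bar t/\kappa,\qquad g=(e^\kappa-1)/\kappa,\qquad h=\kappa e^\kappa-e^\kappa+1,\qquad \bar\nu=\bar t/h .
\]
Then $\Lambda=g(1+1/\ell)$. The first-order condition is $h(1+1/\ell)=g\bar t/\ell^2$, that is, $\bar\nu g=\ell^2+\ell$. This gives the first identity in~\eqref{eq:saddle}. The second follows from $e^\kappa=h/\kappa+g$, and the third holds by definition.

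\paragraph{Lower bound.}
Fix a small $\zeta>0$, with $1+\zeta<e^\kappa$ if $\bar t>0$. Let $X=\xi Z/\sqrt p$, where $Z\sim\mathcal N(0,I)$ and $\xi$ is an independent Bernoulli variable with parameter $p=(1+\zeta)\bar\nu d/n$. As $n\to\infty$, the number of nonzero points converges in law to a Poisson variable with mean $(1+\zeta)\bar\nu d$. Let $k=\lceil\ell^2d\rceil$ and $N=m+k=(\bar\nu e^\kappa+o(1))d$.

If $\bar t=0$, this Poisson variable is at least $N$ with probability tending to $1$. If $\bar t>0$, Stirling's formula shows that it equals $N$ with probability $e^{-(c+o(1))d}$, where
\[
c=\bar\nu\Big(e^\kappa\log\frac{e^\kappa}{1+\zeta}-e^\kappa+1+\zeta\Big)<\bar t .
\]
The last inequality holds because $c$ equals $\bar t$ at $\zeta=0$ and decreases in $\zeta$.

Condition on the variables $\xi_i$ and apply Lemma~\ref{lem:gauss} to the first $N$ nonzero points. Every $A$ with $|A|>n-m$ contains at least $k$ of them. So, for large $d$ and then large $n$, with probability greater than $\tau$ every such $A$ satisfies
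\[
\frac{\|V_A\|}{n}\ge\frac{(1-\zeta)^2(1+\ell)^2d}{np}=\frac{(1-\zeta)^2}{1+\zeta}\,\Lambda .
\]
As $\zeta$ is arbitrary, Theorem~\ref{thm:second} is sharp.

We may also require that at most $n/4$ points are nonzero, since this has probability tending to $1$ as $n\to\infty$. Removing $\lfloor\eps|A|\rfloor$ zero points from $A$ then shows that, in the limit, $(\delta^*)^2\ge\eps(\Lambda/(1-\eps)-1)$. The bound $(\delta^*)^2\ge\eps/(1-\eps)$ was shown in Section~\ref{sec:constants}.

\paragraph{Upper bound.}
Fix $\eps'\in(\eps,1/2)$ and let $n\to\infty$. We use Theorems~\ref{thm:second} and~\ref{thm:main} with $t+1$ in place of $t$, so that the total failure probability is below $\tau$. The first gives a set $E$ with $|E|>n-m$ and $\|V_E\|\le n\Lambda_d$, where $\Lambda_d=\Lambda(d,m,t+1)$. The second, with budget $m'=\lceil\sqrt n\,\rceil$, gives a set $A$ with $|A|>n-m'$ that is $(\eps',\sqrt{\eps'/(1-\eps')}+o(1))$-stable.

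Let $E'\subseteq E$ have size at least $(1-\eps)|E|$. For large $n$ we have $|E'\cap A|\ge(1-\eps')|A|$, and $\|u_{E'\setminus A}\|\le\sqrt{m'n\Lambda_d}=o(n)$. Therefore
\[
\|\mu_{E'}\|^2\le\frac{\eps'}{1-\eps'}+o(1),\qquad
\|\oS_{E'}-I\|\le\max\Big\{1,\frac{\Lambda_d}{1-\eps}-1\Big\}+o(1).
\]
Now let $\eps'\downarrow\eps$. Evaluating the definition of $\Lambda_d$ at any fixed $\kappa>\bar t/\bar m$ shows that $\limsup_d\Lambda_d\le\Lambda$. This proves (c). \qed

\section{Conclusions and Open Problems}

We have determined the order of the optimal stability parameter for every deletion budget up to $n/4$, and the upper bounds need only conditional second moments. The exact constant is known when any one of four terms dominates, and in the proportional regime of Theorem~\ref{thm:lower}(c). We do not know it when, for example, $\eps n$ and $d$ are comparable. Our proof of Theorem~\ref{thm:light} uses independence in Lemma~\ref{lem:lowertail}, and we leave open whether a barrier argument can replace that step.

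\appendix

\section{Tools from Concentration}

\subsection{Lower Tail of the Second Moment Matrix}\label{app:tail}

We use Talagrand's inequality in the following form~\cite[Theorem 12.5]{BLM13}. Let $Z=\sup_v\sum_iY_{i,v}$, where the processes $(Y_{i,v})_v$ are i.i.d., centered and bounded by $L$ in absolute value, and $\sum_i\E Y_{i,v}^2\le\sigma^2$ for all $v$. Then $Z=O(\E Z+\sigma\sqrt t+Lt)$ with probability at least $1-e^{-t}$.

\begin{proof}[Proof of Lemma~\ref{lem:lowertail}]
Put $Q^2=\omega/\eps$ and $f(s)=\min\{s^2,Q^2\}$. For a unit vector $v$, the event $(v^TX)^2>Q^2$ has probability at most $\eps$. Otherwise, a multiple $h$ of its indicator with $\E h=\eps$ would give $\E[h(v^TX)^2]>\omega$. Taking $h$ to be the indicator itself now shows that
\[
\E f(v^TX)\ge v^T\Sigma v-\omega .
\]

Let $Z=\sup_{\|v\|=1}\sum_i(\E f(v^TX)-f(v^Tx_i))$. The function $f$ is $2Q$-Lipschitz and vanishes at $0$. With independent random signs $\xi_i$, symmetrization and contraction~\cite{LT91} give
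\[
\E Z\le4Q\,\E\Big\|\sum_i\xi_ix_i\Big\|\le4Q\sqrt{nr}.
\]
Each summand is bounded by $Q^2$ and has variance at most $Q^2\,\E f(v^TX)\le Q^2$. So, with probability at least $1-\tau$,
\[
Z=O\big(Q\sqrt{n(r+t)}+Q^2t\big)=O\big(n\omega+(r+t)/\eps\big),
\]
where we used the AM--GM inequality and $t\le\eps n$. Finally, if $|A'|\ge(1-2\eps)n$, then
\[
v^TV_{A'}v\ge\sum_{i=1}^nf(v^Tx_i)-2\eps nQ^2\ge n\,v^T\Sigma v-3n\omega-Z. \qedhere
\]
\end{proof}

\subsection{Submatrices of a Gaussian Matrix}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $M$ be a $k\times d$ standard Gaussian matrix with singular values $s_i$, and let $s=(1-\zeta)(1+\ell)\sqrt d$. The Frobenius distance from $M$ to the set of matrices of spectral norm at most $s$ is
\[
F(M)=\Big(\sum_i\max\{s_i-s,0\}^2\Big)^{1/2},
\]
so $F$ is $1$-Lipschitz. By the Marchenko--Pastur theorem~\cite[Chapter 3]{BS10}, the empirical distribution of the $s_i/\sqrt d$ converges to a law whose support has right endpoint $1+\ell$. Thus, with probability tending to $1$, a positive fraction of the $s_i$ exceed $(1-\zeta/2)(1+\ell)\sqrt d$. So, for large $d$, the median of $F$ is at least $cd$, for some $c=c(\ell,\zeta)>0$.

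A $1$-Lipschitz function of a standard Gaussian vector falls $y$ or more below its median with probability at most $e^{-y^2/2}$~\cite[Chapter 10]{BLM13}. Hence
\[
\bP(\|M\|\le s)=\bP(F(M)=0)\le e^{-c^2d^2/2}.
\]
A union bound over the at most $2^{Cd}$ choices of rows completes the proof.
\end{proof}

\end{document}
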